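\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qn}[theorem]{Question}
\newtheorem*{homres}{Earlier homogeneous results}
\newtheorem*{inhres}{Earlier inhomogeneous results}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{On the metric theory of inhomogeneous Diophantine approximation: the optimal Erd\H{o}s--Vaaler type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

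\begin{abstract}
Sz\"usz showed in 1958 that if $\psi$ is non-increasing and $\sum_q\psi(q)=\infty$, then almost every $x$ satisfies $\|qx-\gamma\|<\psi(q)$ infinitely often. For tamely Liouville $\gamma$, Yu traded monotonicity for the bound $\psi(q)=O(q^{-1}(\log\log q)^{-2})$. We determine all shifts $\gamma$ and all non-increasing $f$ for which monotonicity can be traded for $\psi=O(f)$. Write $f(q)=(\log q)^{-U(q)}$. For tamely Liouville $\gamma$, such as $\sqrt2$, $e$ and $\pi$, the exact condition is
\[
\int_{U(q)}^\infty\rho(v)\,dv=O\Big(\frac1{\log\log q}\Big),
\]
where $\rho$ is Dickman's function. Thus $U(q)=c\log\log\log q/\log\log\log\log q$ works precisely when $c>1$. For a general irrational $\gamma$ there is one further condition, the convergence of an explicit series.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}: 11J83, 11J20, 11K60, 11N25.}

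\noindent{\small{\it Keywords and phrases}: inhomogeneous Diophantine approximation, metric number theory, smooth numbers.}

\section{Introduction}
\subsection{Background}
An approximation function is a map $\psi:\N\to[0,1/2)$. Given such a function and a real number $\gamma$, put
\[
W(\psi,\gamma)=\{x\in[0,1]:\|qx-\gamma\|<\psi(q)\text{ for infinitely many }q\in\N\}.
\]
This set is null if $\sum_q\psi(q)$ converges. We ask when divergence forces it to have full Lebesgue measure.

\begin{homres}\leavevmode
\begin{itemize}
\item Khintchine \cite{Kh}: for $\gamma=0$, divergence is enough if $\psi$ is non-increasing.
\item Duffin and Schaeffer \cite{DS}: it is not enough in general.
\item Erd\H{o}s--Vaaler \cite{Va}: $|W(\psi,0)|=1$ if $\sum_q\psi(q)\phi(q)/q=\infty$ and $\psi(q)=O(1/q)$. Koukoulopoulos and Maynard \cite{KM} removed the second hypothesis.
\end{itemize}
\end{homres}

An irrational $\gamma$ is \emph{tamely Liouville} if $\|k\gamma\|\ge k^{-O((\log k)^{1/4-\eps})}$ for some $\eps>0$ and all $k\ge2$. All non-Liouville irrationals have this property.

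\begin{inhres}\leavevmode
\begin{itemize}
\item Sz\"usz \cite{Sz}: for every $\gamma$, divergence is enough if $\psi$ is non-increasing.
\item Ram\'irez \cite{Ra}: for no $\gamma$ is it enough in general.
\item Yu \cite[Theorem 1.3]{Yu}: it is enough if $\gamma$ is tamely Liouville and $\psi(q)=O(q^{-1}(\log\log q)^{-2})$.
\item Chow, Hauke, Pollington and Ram\'irez \cite{CHPR}: below any non-increasing function with divergent sum there are counterexamples for all rational and some irrational $\gamma$.
\item The weak Duffin--Schaeffer conjecture: $|W(\psi,\gamma)|=1$ if $\sum_q\psi(q)\phi(q)/q=\infty$. See Beresnevich, Hauke and Velani \cite{BHV} for rational $\gamma$, and the recent preprint \cite{OAI} for all $\gamma$.
\end{itemize}
\end{inhres}

The last result does not contain Yu's theorem, because $\phi(q)/q$ may tend to zero on the support of $\psi$. We make no use of it. Yu expected that $\psi(q)=O(1/q)$ would suffice in his theorem. This is posed as an open problem in \cite{CHPR}, whose authors also point out the large gap between Yu's shifts and those of their counterexamples.

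\subsection{Results in this paper}
Throughout, $f:\N\to(0,1/2)$ is non-increasing. We call $f$ \emph{admissible for $\gamma$} if $|W(\psi,\gamma)|=1$ for every approximation function $\psi=O(f)$ with $\sum_q\psi(q)=\infty$.

\begin{qn}
Which functions $f$ are admissible for which shifts $\gamma$?
\end{qn}

For rational $\gamma$, only the summable ones are, by \cite[Theorem 1.5]{CHPR}. We answer the question for every irrational $\gamma$. Let $\rho$ be Dickman's function, let $\bar\rho(u)=\int_u^\infty\rho(v)\,dv$, and let $\log_k$ be the $k$-fold logarithm.

\begin{theorem}[Main theorem I]\label{Main1}
Suppose that $\|k\gamma\|\ge\exp(-\exp\sqrt{2\log k})$ for all large $k$; for instance, let $\gamma$ be tamely Liouville. Then $f$ is admissible for $\gamma$ if and only if
\[
\limsup_{q\to\infty}\ (\log\log q)\ \bar\rho\left(\frac{\log(1/f(q))}{\log\log q}\right)<\infty.\tag{D}
\]
In particular, if $f(q)=(\log q)^{-c\log_3q/\log_4q}$ for large $q$, then $f$ is admissible if and only if $c>1$.
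\end{theorem}

Thus Yu's bound can be relaxed to $1/q$, to $q^{-\eps}$, and even to $(\log q)^{-\log_3q}$.

For the remaining shifts we must measure how rational $\gamma$ looks at a given resolution $\eta$. Define
\[
h_\gamma(\eta)=\min_{k\in\N}\max\{k,\|k\gamma\|/\eta\},\qquad
\ell=\log\frac1\eta,\qquad H=\log h_\gamma(\eta),\qquad\lambda=\min\{H,\log\ell\}.
\]
For irrational $\gamma$, all four tend to infinity as $\eta\to0$. Given $K\ge1$ and small $\eta$, let $w$ be the smaller root of
\begin{equation}\label{root}
\lambda w-w^2/2=H+K\sqrt{\lambda H},
\end{equation}
and put $Y_K(\eta)=\exp(\lambda e^w)$. If there is no real root, put $Y_K(\eta)=\infty$.

\begin{theorem}[Main theorem II]\label{Main2}
Let $\gamma$ be irrational. Then $f$ is admissible for $\gamma$ if and only if it satisfies {\rm(D)} and, for some $K\ge1$,
\[
\sum_{q\text{ large}}\ \sup_{0<\eta\le f(q)}\eta\,e^{-Y_K(\eta)}<\infty.\tag{L}
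\]
\end{theorem}

The criterion is simpler when $f$ decays faster.

\begin{corollary}\label{Cor}
Let $\gamma$ be irrational, and suppose that $f(q)\le\exp(-(\log q)^c)$ for some $c>0$ and all large $q$. Then $f$ is admissible for $\gamma$ if and only if $\sum_qf(q)\exp(-h_\gamma(f(q))^C)<\infty$ for some $C\ge1$.
\end{corollary}

\begin{remark}\label{Rem}
The constant $2$ in Theorem \ref{Main1} is best possible. If $\gamma$ is irrational, $c>2$ and $\|k\gamma\|\le\exp(-\exp\sqrt{c\log k})$ infinitely often, then $(\log q)^{-\log_3q}$ satisfies {\rm(D)} but is not admissible.
\end{remark}

These results classify majorants. They do not decide the measure of $W(\psi,\gamma)$ for an individual $\psi$ that lies below no admissible $f$.

For sufficiency we discard some numerators and bound a second moment. Restricting numerators according to a rational approximation of $\gamma$ goes back to Schmidt \cite{Sch}; see also \cite{CT,BHV,AHR}. Here the restriction depends on the whole family of denominators, through an entropy argument. The greatest common divisors are handled by a variant of the extremal argument of Green and Walker \cite{GW} and Hauke, Vazquez and Walker \cite{HVW}, which grew out of \cite{KM} and is also used in \cite{OAI}. Our variant subtracts the expected overlap first. This lets us apply the large sieve without losing a factor $q/\phi(q)$. The passage to full measure follows the idea of \cite{BHV}. The counterexamples build on \cite{DS,Ra,CHPR}.

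\section{Notation}
\begin{itemize}
\item $A_q=\{x\in\mathbb R/\mathbb Z:\|qx-\gamma\|<\psi(q)\}$, and $|A|$ is the Lebesgue measure of $A$.
\item Logarithms are natural, $e(z)=e^{2\pi iz}$, and $p$ is always a prime.
\item $\tau(n)$, $P^+(n)$, $v_p(n)$: the number of divisors, the largest prime factor and the $p$-adic valuation. The \emph{$y$-smooth part} of $n$ is $\prod_{p\le y}p^{v_p(n)}$.
\item $F(n)=\sum_{d\mid n}(\log2d)/d$ and $\Theta(z,y)=\sum_{n>z,\,P^+(n)\le y}1/n$.
\item $x\sim X$: $X$ is an integer power of $2$ and $X/2<x\le X$.
\item $X^{o(1)}$: a quantity that is $O_\delta(X^\delta)$ for every $\delta>0$.
\item In Sections \ref{modify} and \ref{Proofs}, implied constants may depend on $\gamma$, $f$ and $K$. In Section \ref{Counter} they are absolute.
\end{itemize}

\section{Preliminary}
\subsection{Irrational rotations}
For real $\xi$, $n\in\N$ and $0<\eta'\le\eta$, the definition and Dirichlet's theorem give
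\begin{equation}\label{hprop}
h_\xi(\eta)\le h_\xi(\eta')\le\frac{\eta}{\eta'}h_\xi(\eta),\qquad
h_{n\xi}(\eta)\ge\frac{h_\xi(\eta)}n,\qquad h_\xi(\eta)\le\eta^{-1/2}\quad(\eta\le1).
\end{equation}
Let $B=B(\eta)$ be the least $k$ attaining the minimum in $h_\gamma(\eta)$. Write $\gamma=D/B+\kappa$, where $D\in\mathbb Z$ and $B|\kappa|=\|B\gamma\|$. Then
\[
h_\gamma(\eta)=\max\{B,B|\kappa|/\eta\}.
\]
We have $\|k\gamma\|>\|B\gamma\|$ for $1\le k<B$. So $D/B$ is a convergent in lowest terms, and only $O(\log2J)$ values $B\le J$ occur.

\begin{lemma}\label{Rot}
For $R\ge1$ and $\delta>0$, the number of $1\le n\le R$ with $\|n\xi\|\le\delta$ is $O(R\delta+R/h_\xi(\delta/R))$. After adding $1$, the same bound holds for the number of $n$ in any interval of length $R$ with $\|n\xi-\theta\|\le\delta$.
\end{lemma}
\begin{proof}
Consider the integer points $(n,m)$ with $|n|\le R$ and $|n\xi-m|\le\delta$. If two are linearly independent, there are $O(R\delta)$ of them, by Pick's theorem. Otherwise those with $n\ge1$ are multiples of one point $(k,m)$, and there are at most $\min\{R/k,\delta/\|k\xi\|\}\le R/h_\xi(\delta/R)$ of them. For the second assertion, take differences.
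\end{proof}

We use three standard tools.
\begin{itemize}
\item[(T1)] (Fej\'er's kernel.) For $M\in\N$, the indicator of $\|z\|\le2/M$ has a majorant $\sum_{|k|\le M}c_ke(kz)$ with $c_k\ll1/M$.
\item[(T2)] (The large sieve.) For real $\theta_i$ and weights $\omega_i\ge0$, the matrix $(\omega_i^{1/2}e(x\theta_i))_{1\le x\le X,\,i}$ has squared operator norm $\ll X\sup_\theta\sum_{\|\theta_i-\theta\|\le1/X}\omega_i$. This follows from the usual form \cite[Theorem 7.7]{IK} by cutting the circle into arcs of length about $1/X$.
\item[(T3)] (\cite[Lemma 13.8]{IK}.) If $|\xi-k'/k|\le k^{-2}$, $\gcd(k,k')=1$ and $|\alpha_m|,|\beta_n|\le1$, then
\[
\sum_{mn\le x,\ m,n>E}\alpha_m\beta_ne(mn\xi)\ll x(1/E+1/k+k/x)^{1/2}(\log x)^2.
\]
\end{itemize}

\subsection{Smooth numbers and divisors}
\begin{lemma}\label{Smooth}
Let $y$ be large, $L=\log y$ and $E=\exp\sqrt L$. Then $1+\Theta(z,y)\asymp1+L\bar\rho(\log z/L)$ for $z\ge1$, and $\Theta(z/E^2,yE)\ll1+\Theta(z,y)$ for $z\ge y$.
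\end{lemma}
\begin{proof}
Let $\Psi(x,y)$ count the $n\le x$ with $P^+(n)\le y$. The following facts are classical; see \cite{HT} and \cite[Chapter III.5]{Te}. We have $\Psi(y^v,y)\asymp y^v\rho(v)$ for $0\le v\le4\log L$. For all $v\ge0$, both $y^{-v}\Psi(y^v,y)$ and $\rho(v)$ are $O(e^{-v/2})$. For $v>1$ we have $|\rho'(v)|\ll\rho(v)\log(v+2)$.

Put $u=\log z/L$. Partial summation gives $\Theta(z,y)=L\int_u^\infty y^{-v}\Psi(y^v,y)\,dv+O(1)$, and the first claim follows. Passing to $(z/E^2,yE)$ lowers $u$ by at most $\delta=(u+2)/\sqrt L$. If $u>8\log L$, then $L\bar\rho(u-\delta)\ll1$. Otherwise $\delta\rho(u-\delta)\ll\delta\rho(u+\delta)\le\bar\rho(u)$, so $\bar\rho(u-\delta)\ll\bar\rho(u)$.
\end{proof}

Suppose that $y\ge3$ and $\sum_{p\mid n,\,p>y}(\log p)/p\le1$. The latter is automatic when $y\ge\log n$. Mertens' estimates and the identity $\log d=\sum_{p^j\mid d}\log p$ then give
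\begin{equation}\label{mertens}
\frac n{\phi(n)}+\sum_{p\mid n}\frac{\log p}{p-1}\ll\log y,\qquad F(n)\ll(\log y)^2.
\end{equation}

\begin{lemma}\label{Den}
Let $N\in\N$. Suppose that each $d\in\cD$ is the reduced denominator of $n/N$ for some $n\in\N$ with $F(n)\le M$. Then $\sum_{d\in\cD}(\log2d)^{1/2}/d\ll M$.
\end{lemma}
\begin{proof}
Let $d_0=\min\cD$ come from $n_0$. Then $N\mid n_0d_0$, so each $d\in\cD$ can be written as $d'd''$ with $d'\mid d_0$, $d''\mid n_0$ and $d'd''\ge d_0$. Fix $d''$, and sum $(\log2d'd'')^{1/2}/d'$ over $d'$. If $d''\le d_0^{1/2}$, the result is $\ll\tau(d_0)d_0^{-1/2}\log2d_0\ll1$. Otherwise $d_0<(d'')^2$, and the result is $\ll(\log2d'')^{1/2}d_0/\phi(d_0)\ll\log2d''$. Summing over $d''$ with weight $1/d''$ gives $O(F(n_0))$.
\end{proof}

\subsection{Greatest common divisors}
The first lemma is a form of \cite[Lemma 2.1]{GW}.

\begin{lemma}\label{Local}
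Let $1<s<2$. Let $x,y$ be finitely supported non-negative sequences on $\mathbb Z$ with $\|x\|_s=\|y\|_s=1$. Put $c_n=\sum_ix_{i+n}y_i$ and $\delta=1-c_0$. Then $\sum_{i\ne k}(x_i^s+y_i^s)\ll_s\delta$ for some $k$, and $c_n\ll_s\delta^{1/s}$ for all $n\ne0$.
\end{lemma}
\begin{proof}
Let $k$ maximise $x_ky_k$. Since $\sum_i(x_iy_i)^{s/2}\le1$, we have $c_0\le(x_ky_k)^{1-s/2}\le1$. Hence $x_k,y_k\ge1-O(\delta)$, which is the first claim. For $n\ne0$ we have $c_n\le(\sum_{i\ne k}x_i^2)^{1/2}\|y\|_2+y_{k-n}\ll\delta^{1/s}$.
\end{proof}

\begin{lemma}\label{Sparse}
Let $V,W\subset\N$ have at most $M$ elements each, and let $\cR$ be a set of reduced fractions $a/b$ with $1\le a,b\le M$. Then
\[
\#\{(q,r)\in V\times W:q/r\in\cR\}\le M^{o(1)}(\#V\,\#W\,\#\cR)^{1/2}.
\]
\end{lemma}
\begin{proof}
In Lemma \ref{Local} we have $\sum_n(|n|+1)^{-Cs}c_n^s\le1$ if $C=C(s)$ is large. Let $s'$ be the exponent conjugate to $s$. By H\"older's inequality and homogeneity, non-negative sequences satisfy
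\[
\sum_{i,j}x_iy_jz_{i-j}\le\|x\|_s\|y\|_s\big\|\big((|n|+1)^Cz_n\big)_n\big\|_{s'}.
\]
Apply this to the valuations at one prime after another. The required count is then at most $(\#V\,\#W)^{1/s}(\sum_{a/b\in\cR}\tau(ab)^{Cs'})^{1/s'}$. Take $s$ close to $2$ and use the divisor bound.
\end{proof}

A \emph{centre} is a pair $(N_1,N_2)\in\N^2$. Given a centre and $q,r\in\N$, write in lowest terms
\[
\frac{N_1}{N_2}=\frac uv,\qquad\frac q{N_1}=\frac{x_1}{d_1},\qquad\frac r{N_2}=\frac{x_2}{d_2}.
\]
We call $(q,r)$ \emph{clean} if the fraction $q/r=(ux_1d_2)/(vx_2d_1)$ is also in lowest terms.

\begin{lemma}\label{Centre}
Let $0<\sigma<1/2$, $\sigma_1>\sigma/(2-2\sigma)$ and $C,C'\ge0$. Let $V_0,W_0\subset\N$ be finite, let $\mu=\mu_1\otimes\mu_2$ be a product of positive weights on $V_0\times W_0$, and let $\Omega\ge0$ be another weight on $V_0\times W_0$. Suppose that, for all $V\subset V_0$, $W\subset W_0$ and all centres,
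\[
\sum_{(q,r)\in V\times W\text{ clean}}\Omega(q,r)\le C\mu(V\times W)+C'(uv)^{-\sigma_1}\mu(V\times W)^{1-\sigma}.
\]
Then $\Omega(V_0\times W_0)\ll_{\sigma,\sigma_1}C\mu(V_0\times W_0)+C'\mu(V_0\times W_0)^{1-\sigma}$.
\end{lemma}
\begin{proof}
Put $\mathcal E=\Omega-2C\mu$. Say that $p$ is \emph{frozen} in a non-empty rectangle $V\times W$ if $v_p$ has a constant value $i$ on $V$ and a constant value $j$ on $W$. Let $n(V,W)$ be the product of $p^{|i-j|}$ over the frozen primes. Fix a large $p_0=p_0(\sigma,\sigma_1)$. Among the rectangles in which all $p\le p_0$ are frozen, choose one that maximises
\[
\Gamma=n(V,W)^{\sigma_1}\,\mathcal E(V\times W)/\mu(V\times W)^{1-\sigma}.
\]
We claim that $\Gamma\le2C'$, and may assume that $\Gamma>0$.

Let $p$ be a prime that is not frozen. Split $V$ and $W$ into sets $V_i$ and $W_j$ according to $v_p$. Put $x_i=(\mu_1(V_i)/\mu_1(V))^{1-\sigma}$, and define $y_j$ likewise. Since $\mathcal E$ is additive, maximality gives $1\le\sum_{i,j}p^{-\sigma_1|i-j|}x_iy_j$. By Lemma \ref{Local} with $s=1/(1-\sigma)$, we get $\delta\ll p^{-\sigma_1}\delta^{1-\sigma}$, so $\delta\ll p^{-\sigma_1/\sigma}$. Hence there is $k_p\ge0$ such that the subsets $V^p\subset V$ and $W^p\subset W$ on which $v_p\ne k_p$ have relative weight $O(p^{-\sigma_1/\sigma})$. Put $\theta_p=\mu(V^p\times W^p)/\mu(V\times W)$. By maximality again,
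\[
\Omega(V^p\times W^p)\le2C\theta_p\,\mu(V\times W)+\theta_p^{1-\sigma}\mathcal E(V\times W)\le\theta_p^{1-\sigma}\Omega(V\times W).
\]
Since $2\sigma_1(1-\sigma)/\sigma>1$, we have $\sum_p\theta_p^{1-\sigma}\le1/2$ if $p_0$ is large.

Give $N_1$ and $N_2$ the constant valuations of $V$ and $W$ at the frozen primes, and the valuation $k_p$ at every other $p$. Then $uv=n(V,W)$, and every pair that is not clean lies in some $V^p\times W^p$. So clean pairs carry at least half of $\Omega(V\times W)$, and the hypothesis gives the claim.

Finally, split $V_0$ and $W_0$ according to their vectors $\mathbf i,\mathbf j$ of valuations at the primes $p\le p_0$. By the claim and the Cauchy--Schwarz inequality,
\[
\mathcal E(V_0\times W_0)\le2C'\sum_{\mathbf i,\mathbf j}\mu(V_{\mathbf i}\times W_{\mathbf j})^{1-\sigma}\prod_{p\le p_0}p^{-\sigma_1|i_p-j_p|}\ll C'\mu(V_0\times W_0)^{1-\sigma}.\qedhere
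\]
\end{proof}

To check the hypothesis, we shall split $V$ into \emph{cells} $V'$ on which $x_1\sim X_1$ and $d_1\mu_1(q)\sim\beta_1$. We split $W$ into cells $W'$ on which $x_2\sim X_2$ and $d_2\mu_2(r)\sim\beta_2$. Put $T_1=vX_2\beta_1$ and $T_2=uX_1\beta_2$. If $(q,r)\in V'\times W'$ is clean and $q/r=a/b$ in lowest terms, then
\begin{equation}\label{cells}
T_1/4<b\mu_1(q)\le T_1,\qquad T_2/4<a\mu_2(r)\le T_2,\qquad X_1X_2\beta_1\beta_2=T_1T_2/(uv).
\end{equation}
Each $T_i$ runs through a geometric progression of ratio $2$. For fixed $(T_1,T_2)$ each cell determines the other, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{match}
\sum_{(V',W')\text{ with given }(T_1,T_2)}\mu(V'\times W')^{1-\sigma}\le\mu(V\times W)^{1-\sigma}.
\end{equation}

\subsection{Modifying the approximation function}\label{modify}
Since $\lambda\le H$, equation \eqref{root} implies that
\begin{equation}\label{wbound}
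\frac H\lambda+K\le w\le\min\Big\{\lambda,\,2(K+1)\frac H\lambda\Big\}\ \text{ if $w$ exists},\qquad\lambda^2<2(K+1)H\ \text{ otherwise}.
\end{equation}
From here to the end of Section \ref{rest}, $\gamma$ is irrational, $f$ satisfies (D) and (L) with a fixed $K$, and $\psi\le f$ has divergent sum. We write $\ell_q,h_q,B_q$ for the values of $\ell,h_\gamma,B$ at $\eta=\psi(q)$, and omit the subscript when $q$ is fixed. Put $y_q=\min\{Y_K(\psi(q))^3,\log q\}$.

\begin{lemma}\label{Support}
There is $\cS\subset\N$ with $\sum_{q\in\cS}\psi(q)=\infty$ such that, for $q\in\cS$,
\begin{itemize}
\item[\rm(S1)] $\psi(q)\ge q^{-2}$, $\ \Theta(1/\psi(q),\log q)\ll1$, and $\log y_q=o(\ell_q)$;
\item[\rm(S2)] $\sum_{p\mid q,\,p>y_q}(\log p)/p\le1$;
\item[\rm(S3)] $F(q)=h_q^{o(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Discard the $q$ with $\psi(q)<q^{-2}$. The rest of (S1) follows from (D) and Lemma \ref{Smooth}.

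Let $s(q)$ be the term in (L). It is non-increasing, so $\sum Qs(Q)<\infty$ over the powers $Q$ of $2$. Suppose that $q\in(Q,2Q]$ violates (S2). Then $j=\lceil Y_K(\psi(q))\rceil$ is finite, $\psi(q)\le s(Q)e^j$, and $\sum_{p\mid q,\,p>j^2}(\log p)/p>1$. For given $j$, the number of such $q$ is at most
\[
e^{-2j}\sum_{q\le2Q}\ \prod_{p\mid q,\,p>j^2}p^{2j/p}\le2Qe^{-2j}\prod_{p>j^2}\Big(1+\frac{p^{2j/p}-1}p\Big)\ll Qe^{-2j}.
\]
So these $q$ contribute a finite amount to $\sum\psi(q)$, and we discard them.

If $w$ exists, then $\log\log y_q\le\log3\lambda+w\ll\sqrt H$ by \eqref{wbound}. If not, then $\lambda\ll\sqrt H$, so for large $q$ we have $\lambda=\log\ell\ge\log\log y_q$. In either case \eqref{mertens} gives (S3).
\end{proof}

We may assume that $\min\cS$ is as large as we please. Then so are $h_q$, $\ell_q$ and $\lambda$.

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}\label{Proofs}
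Fix a finite set $\cQ\subset\cS$ with $1/2\le\sum_{q\in\cQ}\psi(q)\le1$. All estimates will be uniform in $\cQ$. We also fix
\[
\sigma=\tfrac12-10^{-5},\qquad\eps=10^{-6},\qquad C_0=8/\eps.
\]

\subsection{A general bound for intersections}
For $q,r\in\cQ$, write $q/r=a/b$ in lowest terms, and put
\[
t_1=b\psi(q),\quad t_2=a\psi(r),\quad t=\max\{t_1,t_2\},\quad
\Omega(q,r)=\frac{\psi(q)\psi(r)}t=\min\Big\{\frac{\psi(q)}a,\frac{\psi(r)}b\Big\}.
\]
The intervals of $A_q$ and $A_r$ centred at $(m+\gamma)/q$ and $(m'+\gamma)/r$ meet only if
\begin{equation}\label{meet}
|b(m+\gamma)-a(m'+\gamma)|<t_1+t_2.
\end{equation}
This allows $O(1+t)$ values of $bm-am'$, and each comes from $\gcd(q,r)$ pairs of intervals. We obtain the familiar estimate
\begin{equation}\label{overlap}
|A_q\cap A_r|\ll\psi(q)\psi(r)+\Omega(q,r),\qquad A_q\cap A_r=\emptyset\ \text{ unless }\|(a-b)\gamma\|\le2t.
\end{equation}
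Call $(q,r)$ \emph{critical} if $q\ne r$, $\psi(r)\le\psi(q)$, $t\le1/8$ and $\|(a-b)\gamma\|\le2t$. Then $h_q\le h_r$ and $|A_q\cap A_r|\ll\Omega(q,r)$. We cover the critical pairs by four classes:
\begin{itemize}
\item[(I)] $t\le1/(4h_r^2)$;
\item[(II)] $t>1/(4h_r^2)$ and $\psi(r)\ge(t_1t_2)^{C_0}$;
\item[(III)] $t>1/(4h_r^2)$ and $\gcd(a,B_r)\ge h_r^{1/2}$;
\item[(IV)] all others.
\end{itemize}
Only class (I) requires us to shrink the sets $A_q$.

\subsection{Selecting numerators}
Let $q\in\cQ$, and let $D/B$ be its convergent. For a uniformly random $m$ modulo $q$, put
\[
d=\gcd(Bm+D,q),\qquad n=q/d.
\]
The valuations $v_p(d)$ are independent. The probability that $p^j\mid d$ is $p^{-j}$ if $p^j\mid q$ and $p\nmid B$, and is zero otherwise.

Define a measure on $\N$ of mass at most $1$ by $\mathfrak m(n_0)=\sum_{q\in\cQ}\psi(q)\PP_q(n=n_0)$. For $n$ in its support, let $\pi_p(n)$ be the conditional $\mathfrak m$-probability of having valuation $v_p(n)$ at $p$, given the valuations of $n$ at all smaller primes. Call $p$ \emph{rare for $n$} if $\pi_p(n)\le p^{-1/2}$. This depends only on the valuations of $n$ at primes up to $p$. If $n=q/d$ as above, then $\prod_p\pi_p(n)\ge\mathfrak m(n)\ge\psi(q)\phi(q)/(qd)$. By \eqref{mertens} and (S1),
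\begin{equation}\label{entropy}
\frac12\sum_{p\text{ rare for }n}\log p\le\sum_p\log\frac1{\pi_p(n)}\le2\ell_q+\log d.
\end{equation}

Let $\nu=\nu(K)\ge3$ be a large constant. We say that $q$ is of the \emph{first kind} if $H\le\nu\lambda$. In that case we \emph{retain} $m$ if $d\le h^{1/10}$. Otherwise $q$ is of the \emph{second kind}, and then $\lambda=\log\ell$ and $h>\ell^\nu$. In that case we retain $m$ if all of the following hold:
\begin{itemize}
\item[(a)] the $h^3$-smooth part of $d$ is at most $h^{1/10}$, and its $\ell^3$-smooth part is at most $\ell$;
\item[(b)] $\prod_{p\mid d,\,p>\ell^3}(\ell/\log p)\le h\ell^{-4}$;
\item[(c)] $d\le e^\ell$, and every prime factor $p>\ell^3$ of $d$ is rare for $n$ and has $v_p(d)=1$.
\end{itemize}
Let $A_q'\subset A_q$ be the union of the intervals with retained numerators.

\begin{lemma}\label{Retain}
The proportion of retained numerators is $\gg1$.
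\end{lemma}
\begin{proof}
Two observations will be used repeatedly. The logarithm of the $z$-smooth part of $d$ has mean at most $\log z+O(1)$. Also, $d$ avoids a set of prime factors of $q$ with bounded reciprocal sum with probability $\gg1$.

If $q$ is of the first kind, \eqref{wbound} shows that $w$ exists and $y_q\le h^{O(1)}$. By Markov's inequality, the $h^{1/40}$-smooth part of $d$ is at most $h^{1/10}$ with probability at least $1/2$. By (S2), $d$ has no larger prime factor with probability $\gg1$. These events are independent.

Now let $q$ be of the second kind. If \eqref{root} has no root, set $w=\lambda$. In either case $\nu\le w\le\lambda$ and $y_q^{1/3}\le\exp(\lambda e^w)$. Take independent Bernoulli variables $\xi_p$ with means $1/p$. Then
\[
X=\sum_{p\mid d,\ \ell^3<p\le y_q^{1/3}}\log\frac\ell{\log p}
\quad\text{is stochastically dominated by}\quad
X^*=\sum_{\ell<p\le\exp(\lambda e^w)}\xi_p\log^+\frac\ell{\log p}.
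\]
The summands of $X^*$ are at most $\lambda$. By Mertens' theorem, $X^*$ has variance $\asymp\lambda^2w$ and mean at most $\lambda w-w^2/2+O(\lambda)$. The quantity $\lambda w-w^2/2-H$ is at most $K\sqrt{\lambda H}$, and it is positive only if $H<\lambda w$. So the mean exceeds $H-4\lambda$ by at most an absolute constant times $K$ standard deviations. The error in the Berry--Esseen theorem is at most an absolute constant times $\nu^{-1/2}$. For large $\nu$ it follows that $\PP(X\le H-4\lambda)\gg1$.

Independently of $X$, the $\ell^3$-smooth part of $d$ is at most $\ell$ with probability $\gg1$, by the two observations. The $h^\delta$-smooth part exceeds $h^{1/10}$ with probability at most $10\delta+o(1)$. So, for a small fixed $\delta$, all three bounds hold together with probability $\gg1$. They are preserved when prime factors are deleted from $d$. Hence their probability does not decrease if we condition on $d$ having no prime factor in $(h^\delta,h^3]\cup(y_q^{1/3},\infty)$. This last event has probability $\gg1$. Thus (a) and (b) hold with probability $\gg1$.

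It remains to show that (c) fails with probability $o(1)$. We have $\EE\log d\ll\log y_q=o(\ell)$ and $\sum_{p>\ell^3}p^{-2}=o(1)$, so only rareness needs attention. Let $\delta_p$ be the conditional $\mathfrak m$-probability, given the valuations of $n$ at primes below $p$, that the valuation at $p$ differs from $v_p(q)$. It is independent of $v_p(d)$. If $p\nmid d$, then $\pi_p(n)=1-\delta_p$. Therefore \eqref{entropy} gives
\[
\sum_p\EE\delta_p\le2\sum_p\EE\log(1/\pi_p(n))\ll\ell.
\]
If $p\mid d$ and $p$ is not rare, then $\delta_p\ge\pi_p(n)>p^{-1/2}$. This has probability at most $p^{-1}\cdot p^{1/2}\EE\delta_p$. The sum over $p>\ell^3$ is $O(\ell^{-1/2})$.
\end{proof}

\subsection{A counting lemma for rational coincidences}
\begin{lemma}\label{ClassI}
The sum of $|A_q'\cap A_r'|$ over class {\rm(I)} is $O(1)$.
\end{lemma}
\begin{proof}
The determinant of the two convergents is at most $B_q\|B_r\gamma\|+B_r\|B_q\gamma\|\le2h_r^2t<1$ in absolute value. So $q$ and $r$ have the same convergent $D/B$. Suppose that
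\[
x=\frac{m+\gamma+z}q=\frac{m'+\gamma+z'}r,\qquad|z|<\psi(q),\quad|z'|<\psi(r),
\]
with $m$ and $m'$ retained. By \eqref{meet},
\[
|b(Bm+D)-a(Bm'+D)|\le2Bt+(a+b)B|\kappa|\le4h_rt<1.
\]
Hence $(Bm+D)/q=(Bm'+D)/r$. Let $d'=\gcd(Bm'+D,r)$. Then
\begin{equation}\label{coin}
q/d=r/d'=n,\qquad a\mid d,\quad b\mid d',\qquad a\equiv b\pmod B,\qquad b(\kappa+z)=a(\kappa+z').
\end{equation}
In particular $|a-b||\kappa|<t_1+t_2$. Put $p=P^+(ab)$.

\emph{Case 1: $p\le h_r$.} By retention, $b\le h_r^{1/10}$. Suppose that $h_r\le h_q^3$. Then also $a\le h_q^{1/10}$, so $B\le|a-b|\le h_q^{3/10}$ and $B|\kappa|<2h_q^{3/10}\psi(q)$. This gives $h_q\le2h_q^{3/10}$, which is false.

So $h_r>h_q^3\ge2B$, and $\psi(r)=B|\kappa|/h_r\le|\kappa|/2$. The last identity in \eqref{coin} gives $aB|\kappa|\le2bB(|\kappa|+\psi(q))\le4bh_q\psi(q)$. Since $h_r\ge h_q^2b^3$,
\[
\Omega(q,r)\le\frac{\psi(r)}b\le\frac{4h_q\psi(q)}{ah_r}\le\frac{4\psi(q)}{ab^3h_q}.
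\]
For fixed $q$, the sum over $a\mid q$ and $b\ge1$ is $O(\psi(q))$ by (S3).

\emph{Case 2: $p>\max\{h_q,h_r\}$.} We drop the ordering of $\psi(q)$ and $\psi(r)$, and assume by symmetry that $p\mid a$. Then $q$ is of the second kind and $v_p(d)=1$. Fix $q$, and consider the $r$ with $h_r\sim J$.

Suppose first that $r$ is of the first kind and $a>\exp(J^{1/4})$. Then $b\le J^{1/10}$. By Lemma \ref{Den} with $N=q$ and (S3), the sum of $1/a$ over the values that occur is at most $J^{-1/8+o(1)}$. As $\Omega(q,r)\le\psi(q)/a$, these $r$ contribute at most $\psi(q)J^{-1/40+o(1)}$, which is summable over $J$.

We group the other $r$ by their kind, by $J$, and by a parameter $\Lambda$ with $p\le e^\Lambda$. To each group and each $n$ we attach a list $\cL(n)$.
\begin{itemize}
\item For the first kind, $\Lambda=J^{1/4}$ and $\cL(n)=\{c\in\N:c\le J^{1/10}\}$.
\item For the second kind, $\ell_r\sim\Lambda$; note that $a\le1/\psi(r)\le e^\Lambda$. The list consists of the integers $c_0c_1$, where $c_0\le\Lambda$ and $c_1$ is a product of distinct primes rare for $n$ such that
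\[
\sum_{p'\le P^+(c_1),\ p'\text{ rare for }n}\log p'\le6\Lambda,\qquad\prod_{p'\mid c_1}\frac\Lambda{2\log p'}\le16J\Lambda^{-4}.
\]
\end{itemize}
For every $n$ we have $\#\cL(n)\ll J\Lambda^{-3}$. Indeed, in the second case there are at most $16J\Lambda^{-4}\prod_{p'}(1+2\log p'/\Lambda)\le16e^{12}J\Lambda^{-4}$ choices of $c_1$, where $p'$ runs over the primes that can occur. Moreover, if $P^+(c)<p$, then whether $c\in\cL(n)$ depends only on the valuations of $n$ at primes below $p$.

Let $d_{<p}$ and $c$ be the parts of $d$ and $d'$ composed of primes below $p$. Then $r/q=b/a=c/(d_{<p}\,p)$, so $(p,c)$ determines $r$ once $m$ is given. By \eqref{entropy} and the retention of $m'$, we have $c\in\cL(n)$; here we use that every factor in (b) is at least $1$, by (c). From \eqref{coin} we also get
\begin{equation}\label{pcond}
c\equiv d_{<p}\,p\pmod B,\qquad\text{and, if $J\ge8B$,}\quad
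\Big|\frac{(\kappa+z)c}{d_{<p}\,p}-\kappa\Big|\le\frac{2B|\kappa|}J.
\end{equation}

Now fix $z$, and let $m$ be uniformly random. For each prime $p\in(J/2,e^\Lambda]$, let $I_p$ count the $c\in\cL(n)$ with $P^+(c)<p$ that satisfy \eqref{pcond}. Then $I_p$ is independent of $v_p(d)$. So the expected number of $r$ in the group for which $x\in A_q'\cap A_r'$ is at most
\[
\EE\sum_{p\mid d}I_p\le\EE\sum_pI_p/p.
\]
Fix the values of $c$ and $d_{<p}$, the latter being coprime to $B$. Then \eqref{pcond} confines $p$ to one class modulo $B$. If $J\ge8B$, it also confines $p$ to an interval of the form $[P,P(1+O(B/J))]$. In either case the sum of $1/p$ is $O(\Lambda/J)$, even if $p$ is allowed to run over all integers in $(J/2,e^\Lambda]$. As $p$ varies, $d_{<p}$ takes at most $1+\#\{p'\le e^\Lambda:p'\mid d\}$ values, and this number has mean $O(\log2\Lambda)$. The expectation above is therefore $O(\Lambda^{-2}\log2\Lambda)$.

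Integrating over $z$, we see that the group contributes $O(\psi(q)\Lambda^{-2}\log2\Lambda)$. For the first kind this is summable over $J$. For the second kind, $h_r\le e^{\Lambda/2}$ leaves $O(\Lambda)$ values of $J$ for each dyadic $\Lambda$, so it is again summable. Summing over $q$ completes the proof.
\end{proof}

\subsection{Two sparse classes of pairs}
\begin{lemma}\label{ClassII}
The sum of $\Omega(q,r)$ over classes {\rm(II)} and {\rm(III)} is $O(1)$.
\end{lemma}
\begin{proof}
Group the pairs by $t_1\sim R_1$ and $t_2\sim R_2$, and put $R=\max\{R_1,R_2\}$.

In class (II), fix also $\psi(q)\sim\eta_1$ and $\psi(r)\sim\eta_2$, where $(R_1R_2/4)^{C_0}\le\eta_2\le\eta_1$. There are $O(\log^2(1/R_1R_2))$ choices. For each there are $O(1/\eta_1)$ values of $q$ and $O(1/\eta_2)$ values of $r$, and we have $a\le2R_2/\eta_2$ and $b\le2R_1/\eta_1$. Since $h_\gamma(\eta_2)\gg R^{-1/2}$, Lemma \ref{Rot} leaves $O(R^{3/2}/\eta_2)$ possibilities for the non-zero integer $a-b$. So the number of ratios $a/b$ is
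\[
\ll\frac{\min\{R_1R_2,R^{5/2}\}}{\eta_1\eta_2}\le\frac{R^2(R_1R_2)^{1/5}}{\eta_1\eta_2}.
\]
Each pair has $\Omega\ll\eta_1\eta_2/R$. By Lemma \ref{Sparse}, the total for given $R_1,R_2$ is $O((R_1R_2)^{1/20})$, which is summable.

In class (III), fix $h_r\sim J$ and $u_0=\gcd(a,B_r)\gg J^{1/2}$. There are $J^{o(1)}$ choices of $u_0$, since it divides one of $O(\log J)$ integers not exceeding $J$. Let $V_0=\{q\in\cQ:h_q\le J\}$ and $W_0=u_0V_0$, with weights $\mu_1(q)=\mu_2(u_0q)=\psi(q)$. Our pairs give pairs $(q,u_0r)\in V_0\times W_0$ whose reduced ratio $a'/b'$ satisfies
\[
b'\mu_1\le R_1,\qquad a'\mu_2\le R_2/u_0.
\]
We apply Lemma \ref{Centre}, with $C=0$ and $\sigma_1=\sigma$, to the restriction of $\mu$ to the pairs satisfying these two inequalities. We have $F=J^{o(1)}$ on $V_0\cup W_0$, because $F(u_0r)\ll F(u_0)F(r)$. Lemma \ref{Den} therefore gives $\mu_1(V')\le X_1\beta_1J^{o(1)}$ for every cell, and similarly for $W'$. Thus
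\[
\mu(V'\times W')\le J^{o(1)}(T_1T_2/uv)^\sigma\mu(V'\times W')^{1-\sigma}.
\]
By \eqref{cells}, only $T_1<4R_1$ and $T_2<4R_2/u_0$ matter. By \eqref{match} and Lemma \ref{Centre}, our pairs have $\sum\psi(q)\psi(r)\le J^{o(1)}(R_1R_2/u_0)^\sigma$. Divide by $R$, and sum over $u_0$ and over $R_1,R_2$ with $R>1/(4J^2)$. The result is at most $J^{2(1-2\sigma)-\sigma/2+o(1)}\ll J^{-1/5}$, which is summable over $J$.
\end{proof}

\subsection{A counting lemma for divisors}
This is where the full strength of (D) is needed. Let $N,X\in\N$, $Z\ge2$ and $1/(XZ)\le\beta\le1$. Let $\cD$ be a set in which each $d$ is the reduced denominator of $r_d/N$ for some $r_d\in\cS$ with $d\psi(r_d)\sim\beta$. Write $\tilde h_d=h_{r_d}$. By Lemma \ref{Den} and (S3),
\begin{equation}\label{den}
\sum_{d\in\cD,\ \tilde h_d\le J}\frac{(\log2d)^{1/2}}d=J^{o(1)}.
\end{equation}

\begin{lemma}\label{Bohr}
Let $\xi,\theta\in\mathbb R$ and $G\ge1$. Suppose that all $d\in\cD$ satisfy $h_\xi(1/(Xd))\ge\tilde h_d^{1/8}$ and $G\le\min\{X,d,\tilde h_d\}$. Then
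\[
S:=\sum_{d\in\cD,\ \|d\xi-\theta\|\le1/X}\frac1d\ll(\log Z)^6G^{-1/40}.
\]
\end{lemma}
\begin{proof}
For each block $d\sim2^j$ that meets $\cD$, let $m_j$ be the sum of $1/d$ over the elements of $\cD$ in it, and let $J_j$ be the largest $\tilde h_d$ there. By Lemma \ref{Rot},
\[
S\ll\sum_j\big(2^{-j}+\min\{m_j,J_j^{-1/8}\}+\min\{m_j,1/X\}\big).
\]
The first terms sum to $O(1/G)$. For the second, fix $J_j\sim J$. The $j\le J^{1/16}$ contribute $O(J^{-1/16})$, and the others at most $J^{-1/32+o(1)}$ by \eqref{den}. For the third, split at $j=X^{1/2}$ and use $d\mid N$. We find
\[
S\ll G^{-1/40}+F(N)X^{-1/2}.
\]
So we may assume that $N$ is large. Put $y=(\log N)/3$, $L=\log y$ and $E=\exp\sqrt L$. Since $F(N)\ll L^2$, we may also assume that $X\le L^8$ and $\log Z\le L^{1/3}$. It now suffices to prove
\begin{equation}\label{goalB}
S\ll1/X+L^{-1/4}.
\end{equation}

Let $z=\min_d1/\psi(r_d)$. By (S1) we have $N\le dr_d\le r_d^3$, and hence $\Theta(z,y)\ll1$. Lemma \ref{Smooth} gives $z\ge y^4$ and
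\begin{equation}\label{theta}
\Theta(z/E^2,yE)\ll1.
\end{equation}
Every $d\in\cD$ exceeds $z/(2XZ)\ge z/E$. We discard three sets of $d$. Those with $P^+(d)>yE$ contribute $\ll F(N)(\log N)/(yE)\ll L^2/E$. Those with $d>\exp(L^3)$ contribute $\ll F(N)/L^3$. Those with $\tilde h_d\le L^{400}$ contribute at most $L^{-1/2+o(1)}$, by \eqref{den}.

The remaining $d$ meet $O(L^3)$ intervals $(x,2x]$ with $x=2^iz/E$, and for each of these
\begin{equation}\label{minor}
h_\xi(1/(2Xx))\ge L^{50}.
\end{equation}
We extend the sum to all $n$ in these intervals with $P^+(n)\le yE$ and $\|n\xi-\theta\|\le1/X$. Following \cite{MV}, we insert a logarithm. Write $1=(g_1(n)+g_2(n))/\log n$, where $g_1(n)=\sum_{p\mid n,\,p>E}\log p$. The function $g_2(n)$ is the sum of $\log p$ over the $p^j\mid n$ with $p\le E$ or $j\ge2$. By \eqref{theta}, its contribution is
\[
\ll\frac1L\Big(\sum_{p^j\le E}\frac{\log p}{p^j}+L\sum_{p^j>E,\ j\ge2}\frac{\log p}{p^j}\Big)\ll L^{-1/2}.
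\]

For $g_1$, apply (T1) with $M=X$ in each interval. By \eqref{theta}, the zero frequency contributes $O(1/X)$ in all. For $1\le j\le X$, Dirichlet's theorem gives a reduced fraction $k'/k$ with $k\le x/L^{40}$ and $|kj\xi-k'|\le L^{40}/x$. If $k\le L^{40}$, the integer $kj$ would contradict \eqref{minor}. So $k>L^{40}$. Write $n=mp$ with $E<p\le yE$, and note that $m>E$. Then (T3) gives
\[
\sum_{x<n\le2x,\ P^+(n)\le yE}g_1(n)e(jn\xi)\ll xL^{-13}.
\]
Thus the non-zero frequencies contribute $O(L^{-10})$ in all, and \eqref{goalB} follows.
\end{proof}

\begin{lemma}\label{Norm}
For integers $1\le n\le Z$, the matrix $(d^{-1/2}e(nxd\gamma))_{x\le X,\,d\in\cD}$ has squared norm at most $XZ^{o(1)}$.
\end{lemma}
\begin{proof}
Use (T2). The $d$ with $\tilde h_d\le Z^4$ are covered by \eqref{den}. For the others, $1/(Xd)\le2Z\psi(r_d)$, so \eqref{hprop} gives $h_{n\gamma}(1/(Xd))\ge\tilde h_d/(2Z^2)\ge\tilde h_d^{1/8}$. Apply Lemma \ref{Bohr} with $G=1$.
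\end{proof}

\subsection{The remaining pairs}\label{rest}
\begin{lemma}\label{ClassIV}
The sum of $\Omega(q,r)$ over class {\rm(IV)} is $O(1)$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{Centre} with $V_0=W_0=\cQ$, $\mu_1=\mu_2=\psi$, and $\Omega$ restricted to class (IV). We take $\sigma_1=\sigma(1-4\eps)$, which exceeds $\sigma/(2-2\sigma)$.

Fix a centre, and cells $V',W'$ containing a clean pair of class (IV). Delete from $W'$ any $r$ that lies in no such pair. Put
\[
T=\max\{T_1,T_2\}\le1/2,\qquad M=\lfloor1/T\rfloor,\qquad Z=uv/(T_1T_2),\qquad\mu'=\mu(V'\times W').
\]
Every $r\in W'$ satisfies
\begin{equation}\label{rprop}
2h_r>T^{-1/2},\qquad\psi(r)<(T_1T_2)^{C_0},\qquad\gcd(u,B_r)<h_r^{1/2}.
\end{equation}
By (T1), the clean pairs in $V'\times W'$ contribute $O(\mu'+\Sigma/T)$, where
\[
\Sigma=\frac1M\sum_{k=1}^M|S_k|,\qquad S_k=\sum_{q\in V',\,r\in W'}\psi(q)\psi(r)\,e\big(k(ux_1d_2-vx_2d_1)\gamma\big).
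\]
We shall show that
\begin{equation}\label{key}
\Sigma/T\ll(T_1T_2)^{10^{-4}}(uv)^{-1/2+2\eps}(\mu')^{1/2}.
\end{equation}
Trivially $\Sigma/T\le(T_1T_2)^{-1/2}\mu'$. The geometric mean of these bounds, with weights $2\sigma$ and $1-2\sigma$, is $O((T_1T_2)^{10^{-5}}(uv)^{-\sigma_1}(\mu')^{1-\sigma})$. By \eqref{match}, the hypothesis of Lemma \ref{Centre} then holds with $C,C'\ll1$. So it remains to prove \eqref{key}.

\emph{Step 1: a bound without saving.} Let $\cD_1,\cD_2$ be the sets of values of $d_1$ on $V'$ and of $d_2$ on $W'$. Define matrices, with $x_i\le X_i$ and $d_i\in\cD_i$, by
\[
P_k(x_1,d_2)=d_2^{-1/2}e(kux_1d_2\gamma),\qquad Q_k(x_2,d_1)=d_1^{-1/2}e(-kvx_2d_1\gamma).
\]
Put $\Phi_1(x_1,d_1)=\psi(q)d_1^{1/2}$ on $V'$ and $\Phi_2(x_2,d_2)=\psi(r)d_2^{1/2}$ on $W'$, and extend them by zero. Then $S_k=\sum\Phi_1\Phi_2P_kQ_k$ and $\|\Phi_1\|_2^2\|\Phi_2\|_2^2\le\beta_1\beta_2\mu'$. Letting $P_k$ act on $d_2$, or its transpose on $x_1$, we get
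\begin{equation}\label{two}
|S_k|\le\|Q_k\|\min\big\{\|\Phi_1\|_2\|P_k\Phi_2\|_2,\ \|P_k^{\mathsf T}\Phi_1\|_2\|\Phi_2\|_2\big\}.
\end{equation}
We have $1/(X_1Z)\le\beta_2\le1$, $1/(X_2Z)\le\beta_1\le1$ and $ku,kv\le Z$. So Lemma \ref{Norm} applies to both matrices, and \eqref{cells} yields
\begin{equation}\label{nosave}
\Sigma\le Z^{o(1)}(T_1T_2\mu'/uv)^{1/2}.
\end{equation}
If $\min\{T_1,T_2\}\le T^{17/16}$, then $(T_1T_2)^{1/2}/T\le(T_1T_2)^{1/66}$, and \eqref{key} follows. It also follows if $u^\eps\ge1/(T_1T_2)$. We may therefore assume that
\begin{equation}\label{bal}
T_1,T_2>T^{17/16},\qquad u<(T_1T_2)^{-C_0/8}.
\end{equation}
As $T^3\le T_1T_2$, it suffices to improve \eqref{nosave} by a factor $T^{1/2560}$.

\emph{Step 2: few frequencies are bad.} For $d\in\cD_2$, choose $r_d\in W'$ with $d_2=d$, and let $h,B,D,\kappa$ belong to $\eta=\psi(r_d)$. Call $k\le M$ \emph{bad for $d$} if $h_{ku\gamma}(1/(X_1d))<h^{1/8}$. We claim that
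\begin{equation}\label{bad}
\#\{k\le M:k\text{ is bad for }d\}\ll Mh^{-1/8}.
\end{equation}
If $k$ is bad, there are integers $1\le j<h^{1/8}$ and $m$ with
\[
|jku\gamma-m|<h^{1/8}/(X_1d)<2h^{1/8}u\eta/T_2.
\]
We have $h\le\eta^{-1/2}$, and $u/T_2\le\eta^{-1/4}$ by \eqref{rprop} and \eqref{bal}. Hence $|jkuD-Bm|\le3h^{9/8}u\eta/T_2<1$. It follows that $B\mid jku$ and $|jku\gamma-m|=jku|\kappa|$. So $k$ is a multiple of $B/\gcd(B,ju)\ge B/(jh^{1/2})$, and $k\le\min\{M,2h^{1/8}\eta/(jT_2|\kappa|)\}$. For each $j$ this leaves at most
\[
2h^{5/8}T_2^{-1}\min\{1/B,\eta/(B|\kappa|)\}=2h^{-3/8}/T_2
\]
values of $k$. Sum over $j$ and use $T/T_2<T^{-1/16}<(2h)^{1/8}$ to obtain \eqref{bad}.

\emph{Step 3: the saving.} Split $W'$, and with it $\cD_2$, according to whether $d_2\le T^{-1/32}$. For each part we show that one of
\[
\frac1M\sum_{k\le M}\|P_kg\|_2^2,\qquad\frac1M\sum_{k\le M}\|P_k^{\mathsf T}g\|_2^2
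\]
is at most $X_1Z^{o(1)}T^{1/1280}$ for all unit vectors $g$. By \eqref{two} and the Cauchy--Schwarz inequality, this is enough.

Suppose that $d\le T^{-1/32}$ throughout. Then $2d<\tilde h_d^{1/8}$. So if two values of $k$ satisfy $\|kud\gamma-\theta\|\le1/X_1$, their difference is bad for $d$ (take $j=d$). By \eqref{bad} there are $O(MT^{1/16})$ such $k$. Apply (T2) to the points $kud\gamma$ with weights $1/(Md)$. The second average is then $O(X_1T^{1/16}\log(1/T))$.

Now suppose that $d>T^{-1/32}$ throughout, so that we may take $G\gg T^{-1/32}$ in Lemma \ref{Bohr} whenever $X\ge M$. If $X_1\ge M$, apply (T2) to each $P_k$, and apply Lemma \ref{Bohr} with $\xi=ku\gamma$ to those $d$ for which $k$ is not bad. By \eqref{bad}, \eqref{den} and \eqref{rprop},
\[
\frac1{MX_1}\sum_{k\le M}\|P_k\|^2\ll(\log Z)^6T^{1/1280}+\sum_d\frac{\tilde h_d^{-1/8}}d\ll(\log Z)^6T^{1/1280}.
\]
If $X_1<M$, merge $k$ and $x_1$ into $n=kx_1\le MX_1\le T^{-2}$. Each $n$ has $Z^{o(1)}$ representations. We have $h_{u\gamma}(1/(MX_1d))\ge\tilde h_d^{1/8}$, since otherwise every $k\le M$ would be bad for $d$, contrary to \eqref{bad}. Now (T2) and Lemma \ref{Bohr}, with $X=MX_1$ and $\xi=u\gamma$, give the required bound for the first average.
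\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{Main2}]
Necessity is proved in Section \ref{Counter}. Assume (D) and (L), and let $\psi=O(f)$ have divergent sum. After dividing $\psi$ by a constant we have $\psi\le f$, so the preceding results apply. There are sets $\cQ$ as above with $\min\cQ$ arbitrarily large. Let $g_\cQ$ be the sum of the indicators of the $A_q'$ for $q\in\cQ$. By \eqref{overlap} and Lemmas \ref{ClassI}, \ref{ClassII} and \ref{ClassIV},
\[
\int g_\cQ^2\ll1.
\]
For given $q$, retention depends only on $\gcd(Bm+D,q)$. By M\"obius inversion, every interval of integers contains the expected number of retained $m$, up to an error $O(\tau(q)^2)$. So Lemma \ref{Retain} gives a constant $c>0$ such that $\int_Ug_\cQ\ge c|U|-o(1)$ as $\min\cQ\to\infty$, for every finite union $U$ of intervals.

If $|W(\psi,\gamma)|<1$, some set $E$ of positive measure misses $A_q$ for all large $q$. Choose $U$ with $|U\triangle E|<\delta$. Then
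\[
c(|E|-\delta)-o(1)\le\int_{U\setminus E}g_\cQ\ll\delta^{1/2},
\]
which is impossible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
We have $\|B\gamma\|\le\eta h_\gamma(\eta)\le\eta^{1/2}$ and $\log B\le H$. For small $\eta$ the hypothesis therefore gives $\lambda\le\log\ell\le\sqrt{2H}+\log2$. Then \eqref{root} has no root for $K=2$, so (L) holds whenever (D) does. For the last assertion, use de Bruijn's formula (see \cite{HT}), which gives $\bar\rho(u)=\exp(-u(\log u+\log\log u-1+o(1)))$. With $u=c\log_3q/\log_4q$, the logarithm of the expression in (D) is $(1-c)\log_3q+(1-\log c+o(1))u$ for $c>0$. This is bounded above exactly when $c>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Condition (D) holds. By \eqref{wbound}, $\log Y_K\ge e^KH$. So convergence of the series implies (L) for large $K$. Conversely, assume (L), and take $\eta=f(q)$. The terms with $h_\gamma(\eta)\ge2\log q$ are at most $q^{-2}$. For the other large $q$ we have $H\ll\lambda$, so \eqref{wbound} gives $Y_K(\eta)\le h_\gamma(\eta)^C$ with a fixed $C$. These terms are bounded by those of (L).
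\end{proof}

\begin{proof}[Proof of Remark \ref{Rem}]
For such a $k$ put $\eta=\exp(-\exp\sqrt{c\log k})$. Then $H\le\log k=(\log\ell)^2/c$. Solving \eqref{root}, we find $\delta=\delta(c)\in(0,1)$ such that $Y_K(\eta)\le y:=\exp(\ell^{1-\delta})$ for every fixed $K$ and all large $k$. We have $(\log q)^{-\log_3q}\ge\eta$ for large $q\le e^{2y}$. These $q$ contribute $\gg\eta e^y$ to the series in (L), and $\eta e^y\to\infty$.
\end{proof}

\section{Counterexamples}\label{Counter}
To show that $f$ is not admissible, it suffices to find \emph{blocks}: finitely supported functions $\psi\le f$, with arbitrarily large $\min\operatorname{supp}\psi$, such that $\sum\psi(q)\ge1$ and $|\bigcup_qA_q|$ is arbitrarily small. Indeed, we may then add blocks with disjoint supports whose unions have summable measures, and apply the Borel--Cantelli lemma.

\subsection{Necessity of (D)}
Suppose that (D) fails. For large $Q$ put $L=\log\log Q$, $y=L^{-5}\log Q$ and $z=\max\{1/f(Q),\log Q\}$. By the two parts of Lemma \ref{Smooth}, $\Theta(z,\log Q)$ is unbounded as $Q$ varies, and hence so is $\Theta(z,y)$. Also $\Theta(\exp(L^3),y)\ll1$. Put $N=\prod_{p\le y}p^{\lfloor L^3/\log p\rfloor}\le Q$. Then, for any integer $j\ge2$, there are arbitrarily large $Q$ with
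\[
\sum_{d\mid N,\ z<d\le\exp(L^3)}\frac1d\ge j^2.
\]
By the pigeonhole principle there is $\theta$ such that the $d$ in this sum with $\|d\gamma-\theta\|\le1/j$ have reciprocal sum at least $j$. For these $d$, set $\psi(N/d)=1/(jd)\le f(Q)\le f(N/d)$. The total mass is at least $1$, and the numbers $N/d$ tend to infinity with $Q$. If $x\in A_{N/d}$, then $\|Nx-d\gamma\|<1/j$, so $\|Nx-\theta\|<2/j$. The union therefore has measure at most $4/j$.

\subsection{Necessity of (L)}
Suppose that (D) holds, so that $f\to0$, and that (L) fails for every $K$. As in \cite{CHPR}, we multiply by $B$ to reach a homogeneous problem, and we use dilates of one multiplicatively structured set. Our choice of that set resembles the extremal sets for GCD sums in \cite{BS}.

Fix a large $K$, and let $Q$ run through large powers of $4$. Raising $K$ by $1$ raises $w$ by at least $1$, so $Y_{K+1}\ge Y_K^2$. The terms in (L) are non-increasing. So, along a subsequence of $Q$, we can choose $\eta=\eta_Q\le f(Q)$ such that $y=Y_K(\eta)$ is finite and $\sum_QQ\eta e^{-y^2}=\infty$. The terms with $Q<e^{4y}$ are at most $1/Q$. We may therefore assume that
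\begin{equation}\label{div}
Q\ge e^{4y},\qquad\sum_QQ\eta e^{-3y}=\infty.
\end{equation}

Fix such a $Q$, and let $h,H,\lambda,w,B,D,\kappa$ belong to $\eta$. Put $\ell_0=e^\lambda\le\ell$. Let $N$ be the product of the primes in $(\ell_0^2,y]$ that do not divide $B$, so that $N^2\le e^{3y}$. Choose a random divisor $g$ of $N$ by including each prime independently with probability
\[
\theta_p=\frac{\ell_0}{\lambda^2p\log p}.
\]
Then choose a random divisor $d$ of $N/g$ by including each prime independently with probability $1/p$. Put $\Gamma(d)=\prod_{p\mid d}p\theta_p$. Comparing the product formulae for the outcomes $(g,d)$ and $(gd,1)$ gives
\begin{equation}\label{post}
\PP(g,d)\le\PP(gd,1)/\Gamma(d).
\end{equation}

Call $d$ \emph{good} if $\Gamma(d)\ge h\ell_0^3$. The variable $\log\Gamma(d)$ is a sum of independent terms, with weights $\lambda-2\log\lambda-\log\log p=O(\lambda)$. Only $O(\lambda^2)$ primes divide $B$, since $H\le\lambda^2/2$. By Mertens' theorem, the variance is $O(\lambda^2w)$ and the mean is
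\[
\lambda w-w^2/2+O(\lambda+w\log\lambda)=H+K\sqrt{\lambda H}+O(\lambda\sqrt w).
\]
By \eqref{wbound}, $\lambda^2w\ll K\lambda H$. Chebyshev's inequality now shows that $d$ is good with probability $1-O(1/K)$. Moreover,
\[
\EE\log g+\EE\log(1/\PP(g))\ll\sum_{p\mid N}\theta_p\log p\ll\ell_0/\lambda.
\]
So, with probability at least $1/2$, we have $g\le e^{\ell_0}$, $\PP(g)\ge e^{-\ell_0}$ and $\PP(d\text{ not good}\mid g)\ll1/K$. By the pigeonhole principle there is a set $\cG$ of such $g$ with
\[
g\sim G,\qquad\PP(g)\sim P_0,\qquad P_0\,\#\cG\gg\ell_0^{-2}.
\]

For each $k\equiv1\pmod N$ with $QG/(4N)<k\le QG/(2N)$, form the \emph{family} $\{kN/g:g\in\cG\}\subset(Q/4,Q]$, and put $\psi=\eta$ on it. Then $\psi\le f$, the families are disjoint, and each has mass $\eta\,\#\cG\le\eta e^{\ell_0}\le1$. There are $\gg Qe^{-3y}$ families for each $Q$. By \eqref{div}, their total mass over all $Q$ is infinite.

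We claim that the union of the $A_q$ over one family has measure $O(\eta\,\#\cG/K)$. Let $q=kN/g$. For uniform $m$ modulo $q$, the number $d=\gcd(Bm+D,N/g)$ has the law $\PP(d\mid g)$. So the intervals whose $d$ is not good have total length $O(\eta\,\#\cG/K)$.

If $x$ lies in one of the other intervals, then $Bx$ is within $8h\eta/Q$ of $j/(kN)$, where $j=(Bm+D)g$. Here $\gcd(j,N)=n:=gd$. By \eqref{post}, the number of $j$ modulo $kN$ with $\gcd(j,N)=n$ is
\[
k\phi(N/n)=\frac{kN}g\,\PP(d\mid g)\le\frac{2Q\,\PP(n,1)}{P_0h\ell_0^3}.
\]
Summing over the distinct $n$ that arise, we find $O(Q\,\#\cG/(h\ell_0))$ values of $j$. The map $x\mapsto Bx$ preserves measure, so these $x$ form a set of measure $O(\eta\,\#\cG/\ell_0)$. As $\ell_0\ge K$ for large $Q$, the claim follows.

Finally, take finitely many families beyond any given bound, with total mass between $1$ and $2$. They form a block whose union has measure $O(1/K)$. Since $K$ is arbitrary, $f$ is not admissible. This completes the proof of Theorem \ref{Main2}.\qed

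\end{document}
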